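# A short proof of the Klyachko–Mikheenko Freiheitssatz

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klyachko and Mikheenko found a common generalisation of the Nitsche–Thom and Brodskii–Howie–Short theorems on the solvability of an equation over a group. We prove their theorem by counting edges in a finite graph. The proof needs only basic facts about groups acting on trees; in particular, it uses neither of the two theorems being generalised.

## 0. Introduction

Let $G$ be a group, let $F$ be the free group on a set $X$ of unknowns, and let $w\in G*F$. The equation $w=1$ is *solvable over* $G$ if it has a solution in some group containing $G$. Equivalently, the normal closure of $w$ in $G*F$ meets $G$ trivially. There are two well-known sufficient conditions for this. The first extends results of Gerstenhaber and Rothaus [GR62] and Pestov [P08].

**Nitsche–Thom theorem** (for one equation) [NT22]. *If $G$ is finite, or more generally hyperlinear, and the image of $w$ in $F$ is nontrivial, then $w=1$ is solvable over $G$.*

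The second concerns *locally indicable* groups, in which every nontrivial finitely generated subgroup maps onto $\mathbb Z$.

**Brodskii–Howie–Short theorem** (for equations) [B84], [How81], [Sh81]. *If $G$ is locally indicable and $w$ is not conjugate to an element of $G$, then $w=1$ is solvable over $G$.*

Klyachko and Mikheenko [KM22] united these results in one theorem, stated in Section 2. Their proof draws on:

- the Brodskii–Howie–Short theorem, together with the local indicability of torsion-free one-relator products of locally indicable groups;
- the Nitsche–Thom theorem for infinite systems, in terms of coverings with trivial second homology;
- the asphericity of torsion-free one-relator presentations;
- Higman's theorem on zero divisors in group rings;
- the Kaloujnine–Krasner embedding into a wreath product.

The proof below needs none of these. Any one consequence of the relation $w=1$ involves only finitely many conjugates of $w$. We show that, inside a suitable subgroup and after repetitions are discarded, these conjugates already form a nonsingular system. No solution of any auxiliary equation has to be constructed beforehand.

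The ingredients have predecessors.

- Passing to a subgroup in which a system becomes nonsingular is the idea of [NT22]; see also [KM22, Section 5].
- The order on axes in Section 3 is a form of the *stackings* of Louder and Wilton [LW17]. We obtain it by the Burns–Hale argument [BH72] in the relative version of Antolín, Dicks and Šunić [ADS15]. Chen and Lodha [CL25] used stackings to prove the Freiheitssatz for left-orderable factors; see also [GMW26].
- The edge count adapts the proofs of Wise's $w$-cycles conjecture in [HW16] and [LW17]. It is closest to that of Howie and Short [HS20, Section 3], who take their order from the one-relator product itself and thus depend on the Brodskii–Howie–Short theorem.
- Our key lemma is a relative of the Cohen–Lyndon theorem of Edjvet and Howie [EH87]. Its use of the first Betti number is in the spirit of Howie's towers [How81].

The contribution of this note is to combine these ideas into a direct proof. Section 1 lists the standard facts we use, and Section 2 states the theorem. The key lemma is in Section 3, and the theorem is deduced in Section 4. The last section constructs the order.

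## 1. GR-groups and trees

A finite system $w_1=\dots=w_k=1$ over a group $G$ is *nonsingular* if the images of the $w_i$ under the natural map $G*F\to F/[F,F]$ are linearly independent. Following [KM22], we call $G$ a *GR-group* if every nonsingular system over $G$ has a solution in some group containing $G$. All finite groups [GR62] and all hyperlinear groups [P08] have this property. A recent preprint [OAI26] announces that all groups do; we do not use this.

For a group $G$, let $T(G)$ be the Bass–Serre tree of $G*F$. Its vertices are the cosets $pG$, and for each $p\in G*F$ and $x\in X$ it has an edge $(p,x)$ from $pG$ to $pxG$. The group $G*F$ acts on $T(G)$ without inversions and freely on edges. The vertex stabilisers are the conjugates of $G$.

An element fixing no vertex acts as a nontrivial translation along a unique invariant line, its *axis* [Se80, I.6.4]. The only other fact we need is the following.

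**Kurosh theorem** (see [Se80, I.5]). *Let a group $H$ act on a tree $S$ without inversions and freely on edges. Then $H$ is the free product of a free group $\Phi\cong\pi_1(H\backslash S)$ and the stabilisers of suitable representatives of the vertex orbits. One of the representatives can be prescribed.*

If $H\backslash S$ is finite, with $V$ vertices and $E$ edges, then $\Phi$ has rank $E-V+1$. If $H$ is finitely generated, then so is each free factor, being a quotient of $H$.

## 2. Main result

**Main theorem** [KM22]. *Let $A$ be a normal subgroup of a group $G$ such that $A$ is a GR-group and $Q=G/A$ is locally indicable. Let $\pi\colon G*F\to Q*F$ be the natural epimorphism. If $w\in G*F$ and $\pi(w)$ is not conjugate to an element of $Q$, then the equation $w=1$ is solvable over $G$.*

The cases $A=G$ and $A=\{1\}$ give the two theorems quoted in the introduction.

From now on, $P=Q*F$ and $T=T(Q)$. By hypothesis, $\pi(w)$ fixes no vertex of $T$. Let $L$ be its axis.

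## 3. Key lemma

By *axes* we now mean the lines $pL$, where $p\in P$. They have two simple properties.

**(a)** *The stabiliser $Z_\ell\subseteq P$ of an axis $\ell$ is an infinite cyclic group of translations of $\ell$.* It contains a conjugate of $\pi(w)$, and it acts faithfully on $\ell$ because the action on edges is free. A reflection of $\ell$ would have order two and fix a vertex, which is impossible since $Q$ is torsion-free.

A *period* of $\ell$ is a segment joining a vertex of $\ell$ to its image under a generator of $Z_\ell$.

**(b)** *Each edge $e$ lies on finitely many axes.* Every such axis is $pL$ for some $p$ that carries an edge of a fixed period of $L$ to $e$. There are finitely many such $p$, because the action on edges is free.

The next fact is proved in Section 5.

**Proposition.** *The set of axes has a $P$-invariant linear order.*

Fix such an order and an edge $e$ of $L$. Let $\ell^+$ and $\ell^-$ be the greatest and the least axes through $e$. For $p\in P$, call $pe$ a *top edge* of $p\ell^+$ and a *bottom edge* of $p\ell^-$. Since $P$ is transitive on axes, we have:

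**(c)** *The top edges of an axis $\ell$ form one $Z_\ell$-orbit, and so do its bottom edges. The axis $\ell$ is the greatest axis through each of its top edges and the least axis through each of its bottom edges.*

**Lemma.** *Let $\ell_1,\dots,\ell_n$ be axes, let $z_i$ generate $Z_{\ell_i}$, and put $H=\langle z_1,\dots,z_n\rangle$. Number the axes so that $\ell_1,\dots,\ell_k$ represent the distinct $H$-orbits among them. Then $H$ acts freely on $T$, and $z_1,\dots,z_k$ are linearly independent in $H/[H,H]$.*

**Proof.** Let $\mathcal L$ be the set of $H$-translates of the $\ell_i$. Note that $Z_\ell\subseteq H$ for every $\ell\in\mathcal L$.

Take a finite subtree $S_0\subseteq T$ containing a period of each of $\ell_1,\dots,\ell_n$, and put $S=HS_0$. Then $S$ contains all axes from $\mathcal L$. It is a tree, because each $z_iS_0$ meets $S_0$.

Let the finite graph $\Gamma=H\backslash S$ have $V$ vertices and $E$ edges. Call a vertex of $\Gamma$ *free* if its preimages have trivial stabilisers in $H$, and let $V_0$ be the number of free vertices.

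*Step 1: counting.* Each $z_j$ is conjugate in $H$ to one of $z_1^{\pm1},\dots,z_k^{\pm1}$. Hence $z_1,\dots,z_k$ generate $H/[H,H]$. On the other hand, the Kurosh theorem decomposes $H$ into a free product of a free group of rank $E-V+1$ and $V-V_0$ nontrivial finitely generated subgroups of conjugates of $Q$. Each of these subgroups maps onto $\mathbb Z$. So the torsion-free rank $b$ of $H/[H,H]$ satisfies
$$k\ \ge\ b\ \ge\ (E-V+1)+(V-V_0). \tag{1}$$

It suffices to show that *$k$ edges can be deleted from $\Gamma$ without disconnecting it*. Indeed, this gives $k\le E-V+1$, and then (1) forces $b=k$ and $V_0=V$. The first equality is the required independence. The second says that $H$ acts freely on $S$. It then acts freely on $T$, since an element fixing a vertex of $T$ also fixes the nearest vertex of $S$.

We delete the edges one at a time, changing $S$, $\Gamma$, $\mathcal L$, $E$ and $k$ but keeping $H$ and all vertices. The following condition holds initially, by (1), and will be preserved:

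> $(*)$ $S$ is an $H$-invariant subgraph of $T$ with finite connected quotient $\Gamma$; the set $\mathcal L$ consists of $k$ orbits of axes lying in $S$; and $E-k<V_0$.

*Step 2: if $(*)$ holds and $k>0$, then some edge lies on exactly one axis from $\mathcal L$.*

By (c), the top edges of the axes from $\mathcal L$ form exactly $k$ orbits of $H$. Remove them temporarily from $S$, and remove their images from $\Gamma$. Fewer than $V_0$ edges remain in $\Gamma$, so some component has fewer edges than free vertices. Such a component is a tree with all vertices free. It therefore lifts isomorphically to a finite component $C$ of what remains of $S$.

Since $\Gamma$ was connected and $k>0$, some removed edge has an endpoint in $C$. Thus some axis from $\mathcal L$ meets $C$. The vertices of $C$ have trivial stabilisers, so only finitely many edges of $S$ have an endpoint in $C$. By (b), only finitely many axes from $\mathcal L$ meet $C$. Let $\ell$ be the greatest of them.

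The intersection $\ell\cap C$ is a segment, possibly a single vertex. The edge of $\ell$ just before this segment and the edge just after it were both removed. So each of them is a top edge of some axis $\ell'\in\mathcal L$. We have $\ell'\ge\ell$ by (c), and $\ell'\le\ell$ because $\ell'$ meets $C$. Hence both are top edges of $\ell$, and they lie in one $Z_\ell$-orbit.

Consequently, these two edges and the segment between them contain a period of $\ell$. In particular, some bottom edge $f$ of $\ell$ has an endpoint in $C$. Any axis from $\mathcal L$ through $f$ is at least $\ell$ by (c), and at most $\ell$ because it meets $C$. So $\ell$ is the only such axis.

*Step 3: deleting an edge.* Let $f$ and $\ell$ be as in Step 2. If $h\in H$ and $hf$ lies on $\ell$, then $h^{-1}\ell$ passes through $f$, whence $h\in Z_\ell$. Thus a period of $\ell$ projects to a closed path in $\Gamma$ that traverses the image of $f$ exactly once. Deleting this edge leaves $\Gamma$ connected.

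Delete the orbit $Hf$ from $S$ and the orbit $H\ell$ from $\mathcal L$. The remaining axes avoid $Hf$, and $E$ and $k$ each decrease by one. So $(*)$ is preserved, and we can repeat until $k=0$. ∎

## 4. Proof of the main theorem

Suppose that $g\in G$ is a product of conjugates $w_i=u_iwu_i^{-1}$, $i=1,\dots,n$, and their inverses, where $u_i\in G*F$. We must show that $g=1$.

Apply the Lemma to the axes $\ell_i=\pi(u_i)L$, renumbered as in its statement, and put $\widetilde H=\pi^{-1}(H)$. Each $\pi(w_i)$ is a nonzero power of $z_i$. Hence all the $w_i$ lie in $\widetilde H$, and
$$\pi(w_1),\dots,\pi(w_k)\ \text{ are linearly independent in }\ H/[H,H]. \tag{2}$$

If $\ell_j=h\ell_i$ with $h\in H$, then $\pi(u_ju_i^{-1})\in hZ_{\ell_i}\subseteq H$, so $w_j$ is conjugate to $w_i$ in $\widetilde H$. Therefore $g$ lies in the normal closure of $w_1,\dots,w_k$ in $\widetilde H$.

Since $H$ acts freely on $T$, the intersection of $\widetilde H$ with any conjugate of $G$ lies in $\ker\pi$. In particular, $\widetilde H\cap G=A$, and so $g\in A$. The Kurosh theorem for the action of $\widetilde H$ on $T(G)$ now gives
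$$\widetilde H=A*\Phi*K,$$
where $\Phi$ is free and $K\subseteq\ker\pi$ is the free product of the other vertex stabilisers.

Let $w_i'$ be the image of $w_i$ under the retraction $\widetilde H\to A*\Phi$ that kills $K$. Regard $w_1'=\dots=w_k'=1$ as a system over $A$ whose unknowns are the elements of a basis of $\Phi$. As $\pi$ kills $A$ and $K$, the map $\widetilde H\to H/[H,H]$ factors through $\Phi/[\Phi,\Phi]$. By (2), the system is nonsingular.

Since $A$ is a GR-group, it meets the normal closure of $w_1',\dots,w_k'$ in $A*\Phi$ trivially. But $g$ lies in this intersection. Hence $g=1$. ∎

## 5. Double cosets and the order on axes

Here we prove the Proposition by the argument of [BH72] and [ADS15]. Put $Z=Z_L$.

*Every finitely generated subgroup $U\subseteq P$ properly containing $Z$ has a nonzero homomorphism to $\mathbb Z$ that vanishes on $Z$.* By the Kurosh theorem, $U$ is a free product of infinite cyclic groups and nontrivial finitely generated subgroups of conjugates of $Q$. Each factor maps onto $\mathbb Z$. The group $U$ does not lie in a conjugate of $Q$, since it contains $\pi(w)$. Nor is it cyclic, since an element commuting with $\pi(w)$ preserves $L$. So there are at least two factors, and $U$ maps onto $\mathbb Z^2$. It remains to compose with a nonzero homomorphism $\mathbb Z^2\to\mathbb Z$ killing the cyclic image of $Z$.

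For $M\subseteq P\setminus Z$, call a choice of signs $\varepsilon\colon M\to\{\pm1\}$ *good* if the semigroup generated by the double cosets $Zp^{\varepsilon(p)}Z$, $p\in M$, does not contain $1$.

*Every finite $M$ has a good choice of signs.* We use induction on $|M|$, the empty case being trivial. Take a nonzero homomorphism $\varphi\colon\langle Z,M\rangle\to\mathbb Z$ vanishing on $Z$. Then $M_0=M\cap\ker\varphi$ is smaller than $M$. Choose good signs on $M_0$, and for $p\in M\setminus M_0$ choose the sign making $\varphi(p^{\varepsilon(p)})$ positive. A product involving a double coset of the latter kind has positive image under $\varphi$. The other products differ from $1$ by the choice of signs on $M_0$.

Every product has finitely many factors. So, by the compactness of $\{\pm1\}^{P\setminus Z}$, there is a good choice of signs on all of $P\setminus Z$. The corresponding semigroup $P^+$ does not contain $1$, satisfies $ZP^+Z=P^+$, and contains $p$ or $p^{-1}$ for each $p\notin Z$. Hence the rule
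$$pL<qL\iff p^{-1}q\in P^+$$
is well defined and gives a $P$-invariant linear order on the set of axes. ∎
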